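\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\calA{\mathcal{A}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calI{\mathcal{I}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\bW{\mathbf{W}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\fra{\mathfrak{a}}

\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Generic slopes and local monodromy of\\ overconvergent $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine which pairs, consisting of a generic Newton polygon and a local
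monodromy representation, come from overconvergent $F$-isocrystals over
$k((t))$, for $k$ perfect of characteristic $p>0$. Neither wild ramification
nor the monodromy operator imposes any condition.
\end{abstract}

An overconvergent $F$-isocrystal over $K=k((t))$ has two basic invariants.
One is its generic Newton polygon. The other is its local monodromy, which is
supplied by the quasi-unipotence theorem of Andr\'e, Kedlaya and Mebkhout
\cite{An, K1, K2, Me}. Two relations between these invariants are known: the
semicontinuity theorem of de~Jong and Kedlaya \cite{dJ, K4}, and the splitting
at large slope gaps found by Kedlaya and by Drinfeld and Kedlaya
\cite{DK, K6}. We solve the inverse problem, by proving that there are no other
relations.

The problem extends a question of Grothendieck on $p$-divisible groups
\cite{Gr}; we have not seen it stated in print in the present generality. Our
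answer requires no extension of $K$ or of the coefficients. It is a local
statement, and we do not claim that the isocrystals constructed here come from
overconvergent isocrystals on a curve.

It is easy to find a Frobenius structure with the desired invariants. The
difficulty is that once two slopes differ by more than $1$, a compatible
connection is usually unbounded. We add to the Frobenius structure a term which
is $p$-adically small and vanishes to high order. This makes the linearized
compatibility equation solvable with uniform bounds, and an iteration then
gives an exact solution. (The use of a small oscillating term for such a
purpose goes back to Nash \cite{Na}.) Wild automorphisms of a formal disc need
not lift to characteristic $0$ as a group, so we run the iteration in the
de~Rham--Witt complex.

Earlier existence results cover special cases. Tsuzuki \cite{Ts} treats
unit-root objects, and Matsuda's canonical extension \cite{Ma} gives objects
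whose generic and special polygons agree. Oort \cite{O1, O2} answered
Grothendieck's question; this settles the case of algebraically closed $k$,
trivial inertia and monodromy operator, and slopes in $[0,1]$. For such slopes
the connection is no obstacle. Viehmann \cite{Vi} allows arbitrary slopes, but
works in loop groups, where there is no connection.

Let $\calR$ be the Robba ring over $W(k)[1/p]$, let $\calE^\dagger$ be its
bounded subring, and let $\calE$ be the $p$-adic completion of
$\calE^\dagger$. Put $\sigma(t)=t^p$. An \emph{overconvergent $F$-isocrystal}
over $K$ is a finite dimensional $\calE^\dagger$-vector space $M$ with a
$\sigma$-linear map $\varphi$ whose linearization is bijective, and an operator
$\nabla$ over $t\frac{d}{dt}$ satisfying $\nabla\varphi=p\varphi\nabla$. Its
\emph{generic polygon} is the Newton polygon of $M\otimes\calE$.

Let $L/K$ be a finite Galois extension with group $\Gamma$, valuation $v_L$ and
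valuation ring $\calO_L=\ell[[u]]$. A \emph{$(\varphi,N,\Gamma)$-module} is an
isocrystal $(D,\varphi)$ over $\ell$ with a linear map $N$ satisfying
$N\varphi=p\varphi N$, and a semilinear action of $\Gamma$ commuting with both.
For $L$ large enough,
\[
D_L(M)=(M\otimes\calR_L[\log u])^{\nabla=0}
\]
is such a module and has the same rank as $M$. This is the \emph{local
monodromy} of $M$ (see \cite{Mar}), and its Newton polygon is the special
polygon of $M$. The normalization of $N$ does not matter: for
$c\in\QQ_p^\times$, multiplication by $c^{\lfloor s\rfloor}$ on the part of
slope $s$ identifies the modules with operators $N$ and $cN$.

A Newton polygon of length $n$ is a convex piecewise linear function $\nu$ on
$[0,n]$ with $\nu(0)=0$ and with vertices in $\ZZ^2$. We call a vertex
\emph{wide} if the slope increases there by more than $1$.

\begin{theorem} \label{thm:main}
Let $D$ be a $(\varphi,N,\Gamma)$-module of rank $n$ with Newton polygon
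$\nu_D$, and let $\nu$ be a Newton polygon of length $n$. There is an
overconvergent $F$-isocrystal $M$ over $K$ with generic polygon $\nu$ and with
$D_L(M)\cong D$ if and only if
\begin{enumerate}
\item[(a)] $\nu_D\geq\nu$ and $\nu_D(n)=\nu(n)$, and
\item[(b)] $\nu_D(i)=\nu(i)$ whenever $(i,\nu(i))$ is a wide vertex of $\nu$.
\end{enumerate}
\end{theorem}

For instance, every representation of $\Gal(K^{\mathrm{sep}}/K)$ on
$\QQ_p^{2r+1}$ with finite image is the local monodromy of an overconvergent
$F$-isocrystal with generic slopes $-r,\dots,r$.

All norms below are $p$-adic, with $\|p\|=1/p$, and the norm of a matrix is the
largest norm of an entry. We write $\LL$ for the perfect closure of $L$, and
put $B=W(\LL)[1/p]$.

\section{Bounding the powers of Frobenius}

In this section and the next, $\LL$ serves as a field of constants and $z$ is a
new variable. We will later substitute a power of $t$ for $z$, so we work with
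convergent series.

Let $\fra$ consist of the series $\sum c_jz^j\in\LL[[z]]$ for which there are
$a,e\geq0$ with $c_j\in u^{-a(j+1)}\calO_L^{1/p^e}$ for all $j$. It is a
discrete valuation ring with uniformizer $z$. Put
\[
\calA_{a,e}=W(\calO_L^{1/p^e})[[z/[u]^a]]\,[1/[u]]\subset W(\LL)[[z]],
\]
and let $\calA$ be the $p$-adic closure of the union of these rings. A series
lies in $\calA$ exactly when, for each $i$, the $i$-th Witt components of its
coefficients form an element of $\fra$. Hence $W(\LL)\subset\calA$,
$\calA\cap pW(\LL)[[z]]=p\calA$ and $\calA/p\calA=\fra$.

The ring $\calA$ is stable under $\Gamma$, acting on coefficients, and under
the operators
\[
\sigma\Bigl(\sum c_jz^j\Bigr)=\sum\sigma(c_j)z^{pj},\quad
\psi\Bigl(\sum c_jz^j\Bigr)=\sum\sigma^{-1}(c_{pj})z^j,\quad
\theta=z\frac{d}{dz}.
\]
It is also stable under multiplying each $c_j$ by an arbitrary element of
$\ZZ_p$. Let $\calO_\calF$ be the $p$-adic completion of $\calA[1/z]$ and let
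$\calF$ be its fraction field. Then
$\calF=\bigoplus_{0\leq i<p}z^i\sigma(\calF)$. We define
$(\varphi,\nabla)$-modules over $\calF$ as in the introduction, using $\theta$.

We use the standard theory of slopes over a complete discretely valued field
\cite[Chapter~14]{K5}. A $\varphi$-module has a filtration with isoclinic
steps, the smaller slopes occurring in the submodules. If all slopes are
nonnegative, the powers of $\varphi$ are uniformly bounded. If all slopes are
negative, there are $C>0$ and $\beta>1$ with
$\|\varphi^hx\|\geq C\beta^h\|x\|$ for all $x$ and $h$.

Let $\calI$ be the ring of polynomials $q\in\QQ_p[x]$ with
$q(\ZZ_p)\subset\ZZ_p$. It is spanned over $\ZZ_p$ by the $\binom{x}{j}$. The
next result is a form of Robba's theorem on bounded solutions \cite{Ro},
combined with the splitting of bounded modules due to Chiarellotto and Tsuzuki
\cite{CT}. We give a direct proof.

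\begin{prop} \label{prop:bound}
Let $M$ be a $(\varphi,\nabla)$-module over $\calF$ with a $\nabla$-stable
$\calO_\calF$-lattice $\Lambda$, and put
$\Lambda^\sharp=\sum_{q\in\calI}q(\nabla)\Lambda$. Suppose that, as a
$\varphi$-module, $M$ has no nonzero quotient with all slopes negative. Then
there is $c$ such that $\varphi^h(\Lambda)\subset p^{-c}\Lambda^\sharp$ for all
$h\geq0$.
\end{prop}
\begin{proof}
The identity
\[
\binom{\nabla}{j}(fv)=\sum_{i=0}^j\binom{\theta}{i}(f)\,\binom{\nabla}{j-i}(v)
\]
shows, by induction on $j$, that $\Lambda^\sharp$ is an $\calO_\calF$-module.
It is open, hence closed. The intersection $Z=\bigcap_cp^c\Lambda^\sharp$ is a
$\nabla$-stable subspace.

We check that $Z$ is stable under $\varphi$. Given $q\in\calI$, the polynomial
$q_r(x)=q(x/p)(1-x^{p-1})^{p^r}$ lies in $\calI$ for large $r$. For
$v\in\Lambda$, we have
\[
q_r(\nabla)\varphi(v)=\varphi\bigl((1-(p\nabla)^{p-1})^{p^r}q(\nabla)v\bigr)
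\longrightarrow\varphi(q(\nabla)v)\qquad(r\to\infty).
\]
So if $\varphi(\Lambda)\subset p^{-c}\Lambda$, then
$\varphi(\Lambda^\sharp)\subset p^{-c}\Lambda^\sharp$. Thus $Q=M/Z$ is a
$(\varphi,\nabla)$-module. The submodule $\Lambda_Q=\Lambda^\sharp/Z$ contains
no line, so it is a lattice because $\calF$ is complete. It is stable under
$q(\nabla)$ for all $q\in\calI$.

Write $Q=\bigoplus_{0\leq i<p^h}z^i\varphi^h(Q)$, and let $P_h$ be the
projection onto the summand with $i=0$. We have
\[
q(\nabla)(z^i\varphi^hv)=z^i\varphi^h(q(i+p^h\nabla)v).
\]
By Mahler's theorem, we can choose $q\in\calI$ within $p^{-r}$ of the
characteristic function of $p^h\ZZ_p$. Then
$q(i+p^hx)-\delta_{i,0}\in p^r\calI$ for $0\leq i<p^h$. Letting $r\to\infty$,
we find that $P_h$ is a pointwise limit of operators $q(\nabla)$. Hence $P_h$
preserves $\Lambda_Q$ for every $h$.

Let $H\subset Q$ be the part with negative slopes, and let $Q^+$ be the
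$\varphi$-stable subspace of vectors with bounded $\varphi$-orbit. Clearly
$H\cap Q^+=0$. Given $v\in Q$, write $\varphi^hv=b_h+y_h$ with $b_h$ bounded
and $y_h\in H$. Then $P_hy_h=\varphi^hx_h$ for some $x_h\in H$, and
$\varphi^h(v-x_h)=P_hb_h$ is bounded. It follows that
$\varphi^{h+1}(x_{h+1}-x_h)$ is bounded. Since $\varphi$ expands $H$, the $x_h$
converge to some $x\in H$, and $\varphi^j(x_{h+1}-x_h)$ is bounded uniformly
for $j\leq h$. Therefore
\[
\varphi^j(v-x)=\varphi^j(v-x_j)-\sum_{h\geq j}\varphi^j(x_{h+1}-x_h)
\]
is bounded, and $Q=H\oplus Q^+$.

This exhibits $H$ as a quotient of $M$, so $H=0$. The powers of $\varphi$ are
then uniformly bounded on $Q$, which is the assertion.
\end{proof}

\section{Deforming a constant isocrystal}

We next construct modules whose endomorphism modules satisfy the hypothesis of
Proposition~\ref{prop:bound}.

\begin{lemma} \label{lem:solve}
Let $(V,\Phi)$ be an isoclinic isocrystal over $\LL$ with a semilinear action
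of $\Gamma$ commuting with $\Phi$. Put $V_+=V\otimes_{W(\LL)}z\calA$. For every
invariant $y\in V_+$, there are invariant $x,w\in V_+$ with
$\theta w+x-\Phi x=y$. If the slope is nonnegative, one can take $w=0$.
\end{lemma}
\begin{proof}
Suppose that the slope is nonnegative, and choose a $\Phi$-stable lattice in
$V$. The series $x=\sum_{r\geq0}\Phi^ry$ converges $z$-adically. It is
invariant, and it is the only solution divisible by $z$. To see that it lies in
$V_+$, it suffices by successive approximation to treat the same equation
modulo $p$.

There $\Phi=C\sigma$ for a matrix $C$ over $\LL$; choose $c\geq0$ so that its
entries have valuation at least $-c$. Put
$v_a(\sum c_jz^j)=\inf_j(v_L(c_j)+aj)$. As $y$ has no constant term, we have
$v_a(y)\geq c$ for large $a$. Since $v_a(\Phi f)\geq pv_a(f)-c$, all the
$\Phi^ry$ satisfy the same bound. Their coefficients lie in a single field
$L^{1/p^e}$, so their sum has entries in $\fra$.

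If the slope is negative, the operator $\Psi=\Phi^{-1}\otimes\psi$ is a
topologically nilpotent left inverse of $\Phi$ on $V_+$. Put
$x=-\sum_{r\geq1}\Psi^ry$. Then $\Psi$ kills $y-x+\Phi x$, so this series
involves only exponents prime to $p$. On such series $\theta$ is bijective,
which gives $w$. All of these operations commute with $\Gamma$.
\end{proof}

\begin{prop} \label{prop:model}
Let $V=B^n$ be an isocrystal with Frobenius $\varphi_0=A_0\sigma$, and with a
semilinear action of $\Gamma$ commuting with $\varphi_0$. Suppose that its
Newton polygon has no wide vertex. For every $\eta>0$, there are
$A_1\in\GL_n(\calA[1/p])$ and $N_1\in M_n(\calA[1/p])$ with the following
properties.
\begin{enumerate}
\item[(i)] The matrices $A_1-A_0$ and $N_1$ are divisible by $z$ and have norm
at most $\eta$.
\item[(ii)] The operators $A_1\sigma$ and $\theta+N_1$ commute with $\Gamma$
and define a $(\varphi,\nabla)$-module $M_1$ over $\calF$.
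\item[(iii)] The $\varphi$-module $\End(M_1)$ has no nonzero quotient with all
slopes negative.
\end{enumerate}
\end{prop}
\begin{proof}
Let $V=V_1\oplus\dots\oplus V_r$ be the slope decomposition, with slopes
$s_1<\dots<s_r$. We look for $A_1=UA_0$, with $U=1+\sum_{i<j}U_{ij}$, and for
$N_1=\sum_{i<j}N_{ij}$. Here $U_{ij}$ and $N_{ij}$ are to be invariant elements
of $\Hom(V_j,V_i)\otimes z\calA$. The condition
$\theta A_1+N_1A_1=pA_1\sigma(N_1)$ reads
\[
\theta U_{ij}+N_{ij}-p\varphi_0(N_{ij})
=\sum_{i<l<j}\bigl(pU_{il}\varphi_0(N_{lj})-N_{il}U_{lj}\bigr).
\]
By Hilbert's Theorem 90, $\Hom(V_{i+1},V_i)$ has an invariant basis. Index it
as $(C_l)$, using distinct positive integers $l$ prime to $p$, and put
$U_{i,i+1}=\sum_lz^lC_l$. The slope of $p\varphi_0$ on $\Hom(V_{i+1},V_i)$ is
$1-(s_{i+1}-s_i)\geq0$, so Lemma~\ref{lem:solve} provides $N_{i,i+1}$. The same
lemma provides the remaining $U_{ij}$ and $N_{ij}$, by induction on $j-i$. This
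gives (ii). Conjugation by the automorphism acting on $V_i$ as $p^{-ci}$ makes
$U-1$ and $N_1$ as small as we like, which gives (i).

We claim that every nonzero quotient of the $\varphi$-module $M_1$ has $s_r$
among its slopes. (This is the property called ``pure of bounded quotient'' in
\cite{CT}; see \cite{Oh}.) To check it, we may extend scalars to the completed
field of bounded Laurent series over $W(\overline{\LL})[1/p]$. If the claim
fails, there is a surjection $\pi$ from $M_1$ to a nonzero isoclinic module $Q$
of slope $s_i$, with $i<r$. Write $\pi_j$ for its restriction to the span of
$V_j$. Comparing slopes, we see that $\pi_j=0$ for $j<i$, and that $\pi_i$ is
surjective and commutes with Frobenius.

Choose a basis of $V_i$ fixed by $p^{-d}\varphi_0^f$, where $d/f=s_i$. The
reduced echelon basis of $\ker\pi_i$ has entries fixed by $\sigma^f$, hence
constant. So $Q$ is obtained from a quotient isocrystal $V'$ of $V_i$ by
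extension of scalars, and $\pi_i$ is constant. On $V_{i+1}$, the compatibility
of $\pi$ with Frobenius says that
\[
\pi_{i+1}+\pi_iU_{i,i+1}=\varphi_0(\pi_{i+1}).
\]
Choose $l$ with $\pi_iC_l\neq0$. The coefficient of $z^{lp^h}$ in $\pi_{i+1}$
is then $-\varphi_0^h(\pi_iC_l)$. These coefficients are unbounded, because
$\Hom(V_{i+1},V')$ has negative slope. This contradiction proves the claim.

Finally, suppose that $M_1\otimes M_1^\vee\to H$ is a nonzero morphism, where
$H$ has negative slopes. It induces a nonzero morphism $M_1\to H\otimes M_1$,
whose target has all slopes less than $s_r$. This contradicts the claim and
proves (iii).
\end{proof}

\section{Adding a connection}

The goal of this section is to turn a Frobenius structure over $W(\calO_L)$
into an overconvergent $F$-isocrystal over $K$.

Put $\bW=W(\calO_L)$ and
$\Omega=W\Omega^1_{\calO_L}\oplus W(\ell)\dlog[u]$. We write $u$ for $[u]$ in
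these groups. They have the following description (\cite[I.2]{Il} for the
polynomial ring, \cite{GH} for its completion):
\[
\bW=\Bigl\{\sum_jc_ju^j:\ c_j,\ jc_j\in W(\ell)\Bigr\},\qquad
\Omega=\Bigl\{\sum_jc_ju^j\dlog u:\ c_j\in W(\ell)\Bigr\}.
\]
The sums are arbitrary formal sums over $j\in\ZZ[1/p]$ with $j\geq0$, and
$d(u^j)=ju^j\dlog u$. We write $\sigma$ for the de~Rham--Witt operator $F$.
Thus $\sigma(u^j)=u^{pj}$, $\sigma(\dlog u)=\dlog u$ and $d\sigma=p\sigma d$.
For $f\in L^\times$, the form $\dlog[f]$ lies in $\Omega$, is fixed by
$\sigma$, and has constant term $v_L(f)$.

We also use the localizations $\bW[1/u]$ and $\Omega[1/u]$. All these groups
are $p$-torsion-free and $p$-adically separated, which defines a norm after
inverting $p$; both $\bW$ and $\Omega$ are complete. The \emph{order}
$\ord(x)$ is the infimum of the exponents occurring in $x$. For an integer $b$,
having order at least $b$ means being divisible by $u^b$. The group $\Gamma$
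acts by functoriality. It preserves norms and this divisibility, and it
commutes with $d$, with $\sigma$ and with taking constant terms.

\begin{lemma} \label{lem:forms}
For every $c\geq1$ there is $c'$ with the following property. Every
$\omega\in\Omega[1/u]$ can be written as
\[
\omega=f\dlog[t]+dx+p^c\omega',\qquad x\in\bW[1/u],\quad\omega'\in\Omega[1/u],
\]
where $f$ is a finite $\ZZ$-linear combination of elements $[g]$ with
$g\in\bigcup_jL^{p^c}t^j$, and where $x$, $\omega'$ and all the $[g]$ have
order at least $\ord(\omega)-c'$.
\end{lemma}
\begin{proof}
Since $L/K$ is separable, the image of $\omega$ in $\Omega^1_L$ is $y\,dt/t$
for some $y\in L$, and $L=\bigoplus_{0\leq j<p^c}L^{p^c}t^j$. The components
$y_j$ of $y$ have valuation at least $\ord(\omega)$ minus a constant. The form
$\omega-\sum_j[y_j]\dlog[t]$ maps to zero in $\Omega^1_L$. So its part with
integral exponents is divisible by $p$, while its part with nonintegral
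exponents is exact. This gives the decomposition with $p$ in place of $p^c$.
Repeat the argument $c$ times.
\end{proof}

A \emph{pair} $(A,N)$ consists of $A\in\GL_n(\bW[1/p])$ and
$N\in M_n(\Omega[1/p])$. It defines operators
\[
\Phi(X)=pA\sigma(X)A^{-1},\qquad\nabla Y=dY+NY-YN
\]
on matrices of forms and of functions, respectively. Its \emph{error} is
\[
E(A,N)=\Phi(N)-dA\cdot A^{-1}-N.
\]
The pair is \emph{horizontal} if the error is zero. With $E=E(A,N)$, direct
computation gives
\begin{align}
E(A,\,N+E+\dots+\Phi^{h-1}E)&=\Phi^hE, \label{eq:dwork}\\
E((1+Y)A,\,N)&=\bigl((1+Y)E-\nabla Y\bigr)(1+Y)^{-1}, \label{eq:gauge}\\
E(\sigma(A),\,p\sigma(N))&=p\sigma(E). \label{eq:pull}
\end{align}
The first of these is Dwork's trick; note that $\Phi$ multiplies orders by at
least $p$.

Fix a $(\varphi,N,\Gamma)$-module $D$ and a basis, on which $\varphi$, $N$ and
$\gamma\in\Gamma$ act by matrices $A_D$, $N_D$ and $\rho(\gamma)$. We call $A$
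or $N$ \emph{invariant} if $A\sigma$ or $d+N$ commutes with the operators
$\rho(\gamma)\gamma$. Let $D^{(m)}$ be the module with matrices
$\sigma^m(A_D)$, $p^m\sigma^m(N_D)$ and $\sigma^m(\rho(\gamma))$. The
linearization of $\varphi^m$ is an isomorphism $D^{(m)}\cong D$.

\begin{theorem} \label{thm:approx}
Let $A_0\in\GL_n(\bW[1/p])$ be invariant, with $\ord(A_0-A_D)\geq1$. Suppose
that the Newton polygon of $A_0\sigma$ on $B^n$ has no wide vertex. For every
$\eta>0$, there are $m\geq0$ and a horizontal pair $(A,N)$, invariant for
$D^{(m)}$, such that
\[
\|A-\sigma^m(A_0)\|\leq\eta,\qquad\|N\|\leq\eta,
\]
and such that $A-\sigma^m(A_D)$ and $N-p^m\sigma^m(N_D)\dlog[t]$ have order at
least $1$.
\end{theorem}
\begin{proof}
We may assume $\eta<1$ and $\eta\|A_0^{-1}\|<1$. Averaging of matrices over
$\Gamma$, for the action defined by $D^{(m)}$, has norm bounded independently
of $m$. Choose a power $\epsilon<1$ of $p$ whose product with this bound is at
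most $1/p$.

\medskip
\emph{Step 1: identities in the variable $z$.}
Take $A_1$ and $N_1$ from Proposition~\ref{prop:model}. Let $\varphi_1$ and
$\nabla_1$ be the induced operators on $\End(M_1)=M_n(\calF)$, and let
$\Lambda=M_n(\calO_\calF)$. By Proposition~\ref{prop:bound}, there is $h\geq1$
such that every element of $p^h\varphi_1^h(\Lambda)$ is a finite sum
$\sum_rq_r(\nabla_1)v_r$, with $q_r\in\calI$ and $\|v_r\|\leq\epsilon$.

For a matrix unit $\mathbf{e}$, which we suppress from the notation, put
\[
T_i=\nabla_1^i\bigl(p^h\varphi_1^h\mathbf{e}\bigr)
=p^{h(i+1)}\varphi_1^h(\nabla_1^i\mathbf{e}).
\]
These matrices have entries in $\calA[1/p]$ and tend to $0$. Choose $I$ with
$\|T_I\|\leq\epsilon$ for every $\mathbf{e}$. For $i<I$, write $T_i$ as a sum
of the above kind. We may take the $v_r$ to have entries in $\calA[1/z]$:
approximate them closely, and add the resulting error as one more term with
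$q_r=1$.

Dividing each $q_r(x)$ by $x-y$, we obtain polynomials $w_i(y)$ and $v_i(y)$,
with coefficients in $M_n(\calA[1/z][1/p])$, such that
\begin{equation} \label{eq:divide}
T_i=(\nabla_1-y)w_i(y)+v_i(y),\qquad\|v_i(y)\|\leq\epsilon\qquad(y\in\ZZ_p).
\end{equation}
Choose $c\geq1$ so that $p^c$ times each $T_i$, and each coefficient of each
$w_i$, has norm at most $\epsilon$.

\medskip
\emph{Step 2: substitution.}
Let $\kappa$ be a large integer. From now on, constants implicit in $O(\cdot)$
depend on the preceding data, but not on $\kappa$ or on later choices.

Consider the finite list formed by $A_1-A_0$, $N_1$, $A_1^{-1}$, the $T_i$ for
$i\leq I$, and the coefficients of the $w_i$ and $v_i$. By truncating Witt
vectors, approximate each member $f$ to within $O(p^{-\kappa})$ by a matrix
$f^\flat$ with entries in
\begin{equation} \label{eq:flat}
p^{-O(1)}z^j[u]^{-a}\,W(\calO_L^{1/p^e})[[z/[u]^a]].
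\end{equation}
Here $a\geq1$ and $e$ depend on $\kappa$. We take $j=1$ for the first two
members, and $j\geq-O(1)$ for the others. After averaging, we may assume that
$A_0+(A_1-A_0)^\flat$ and $N_1^\flat$ are invariant.

The error of $(A_0,N_D\dlog[t])$ has order at least $1$. By \eqref{eq:dwork},
there is an invariant $N_0$ such that
\[
\ord(N_0-N_D\dlog[t])\geq1,\qquad\ord E(A_0,N_0)\geq(2a+1)v_L(t).
\]
Only now do we choose $m\geq e+\kappa$, so large that
$\|p^mN_0\|\leq p^{-\kappa}$. Put
\[
\lambda=2ap^m+1,\qquad R=\lambda v_L(t),\qquad\tau=\lambda\dlog[t].
\]
Note that $\lambda$ is prime to $p$. Define
\[
\ev:\calA_{a,e}[1/z]\to\bW[1/u],\qquad
\sum c_jz^j\mapsto\sum\sigma^m(c_j)[t]^{\lambda j}.
\]
The sum converges because $R>ap^m$. This ring homomorphism commutes with
$\sigma$ and $\Gamma$, and it sends the set \eqref{eq:flat} to elements of
order at least $(j-\frac12)R$. Moreover,
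\begin{equation} \label{eq:ev}
\|\ev f\|\leq\max\{\|f\|,p^{-\kappa}\},\qquad
\|d(\ev f)-\ev(\theta f)\tau\|\leq p^{-\kappa}.
\end{equation}
For the first inequality, an element of $W(\calO_L^{1/p^e})$ which is divisible
by $p^i$ in $W(\LL)$ is in the image of the $i$-th power of the Verschiebung.
If $i\leq\kappa$, its image under $\sigma^m$ therefore lies in $p^i\bW$. The
second inequality follows from $d\sigma^{m-e}=p^{m-e}\sigma^{m-e}d$.

\medskip
\emph{Step 3: an approximate solution.}
Write $\tilde f=\ev(f^\flat)$, and put
\[
A=\sigma^m(A_0)+\widetilde{A_1-A_0},\qquad
N=p^m\sigma^m(N_0)+\tilde N_1\tau.
\]
The second summands have order at least $R/2$, and for large $\kappa$ they have
norm at most $\eta$. So $A$ is invertible over $\bW[1/p]$ with
$\|A^{-1}\|=O(1)$. The pair $(A,N)$ is invariant for $D^{(m)}$, and it has all
the required properties except horizontality. By \eqref{eq:pull} and the choice
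of $N_0$, its error has order at least $R/2$.

By \eqref{eq:ev}, the identities in $z$ survive the substitution up to
$O(p^{-\kappa})$. With $A_h=A\sigma(A)\cdots\sigma^{h-1}(A)$ and $y\in\ZZ_p$,
we thus have
\begin{align}
E(A,N)&=O(p^{-\kappa}), \label{eq:a}\\
p^hA_h\mathbf{e}A_h^{-1}&=\tilde T_0+O(p^{-\kappa}), \label{eq:b}\\
\nabla\tilde T_i&=\tilde T_{i+1}\tau+O(p^{-\kappa}), \label{eq:c}\\
\nabla\tilde w_i(y)&=\bigl(y\tilde w_i(y)+\tilde T_i-\tilde v_i(y)\bigr)\tau
+O(p^{-\kappa}). \label{eq:d}
\end{align}
For large $\kappa$, the bounds by $\epsilon$ in Step 1 also hold for the
matrices with tildes. All of these matrices have order at least $-O(R)$.

\medskip
\emph{Step 4: the linearized equation.}
We claim that for $0\leq i\leq I$ and $\omega\in\Omega[1/u]$, there is a matrix
$Y$ over $\bW[1/u][1/p]$ with
\[
\|Y\|=O(1),\qquad\|\omega\tilde T_i-\nabla Y\|\leq\epsilon,\qquad
\ord Y\geq\ord(\omega)-O(R).
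\]
For $i=I$, take $Y=0$. For $i<I$, we use descending induction, and treat
separately the terms given by Lemma~\ref{lem:forms}.

The term $p^c\omega'\tilde T_i$ has norm at most $\epsilon$. By \eqref{eq:c},
\[
dx\cdot\tilde T_i=\nabla(x\tilde T_i)-x\tau\tilde T_{i+1}+O(p^{-\kappa}),
\]
and the induction hypothesis applies to the form $x\tau$. As $\lambda$ is a
$p$-adic unit, it remains to treat $[g]\tau\tilde T_i$ for $g\in L^{p^c}t^j$.
We have $d[g]\equiv(j/\lambda)[g]\tau$ modulo $p^c$. Taking $y=-j/\lambda$ in
\eqref{eq:d} gives
\[
\bigl\|[g]\tau\tilde T_i-\nabla\bigl([g]\tilde w_i(y)\bigr)\bigr\|\leq\epsilon.
\]
This proves the claim.

Now let $X=\sum X_{\mathbf{e}}\mathbf{e}$ be a matrix over $\Omega$. By
\eqref{eq:b}, the matrix $\Phi^hX$ is within $O(p^{-\kappa})$ of
$\sum_{\mathbf{e}}\sigma^h(X_{\mathbf{e}})\tilde T_0$, and the forms
$\sigma^h(X_{\mathbf{e}})$ have order at least $2\ord X$. Apply the claim,
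rescale by powers of $p$, and average over $\Gamma$. We obtain an integer
$b=O(R)$, with $b\geq1$, for which the following holds.

\begin{quote}
$(*)$ For every invariant $X\in M_n(\Omega[1/p])$ of order at least $b$, there
is an invariant $Y\in M_n(\bW[1/p])$ of order at least $b$, with
$\|Y\|=O(\|X\|)$ and $\|\Phi^hX-\nabla Y\|\leq\|X\|/p$.
\end{quote}

\emph{Step 5: iteration.}
The error of $(A,N)$ has order at least $R/2$, and $b=O(R)$. So
\eqref{eq:dwork}, with an exponent which is $O(1)$, raises the order of the
error to at least $b$. By \eqref{eq:a}, this changes $N$ by $O(p^{-\kappa})$,
and the new error is still $O(p^{-\kappa})$.

Suppose that $(A',N')$ is an invariant pair within $O(p^{-\kappa})$ of $(A,N)$,
whose error $E'$ is $O(p^{-\kappa})$ and has order at least $b$. Apply $(*)$ to
$X=E'$ and put
\[
N''=N'+E'+\dots+(\Phi')^{h-1}E',\qquad A''=(1+Y)A',
\]
where $\Phi'$ is the operator attached to $A'$. By \eqref{eq:dwork} and
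\eqref{eq:gauge}, the error of the invariant pair $(A'',N'')$ has order at
least $b$, and it differs from $\Phi^hE'-\nabla Y$ by
$O(p^{-\kappa}\|E'\|)$. For large $\kappa$, its norm is therefore at most
$\|E'\|/p$.

The changes made to $A'$ and $N'$ are $O(\|E'\|)$. By the ultrametric
inequality, repeating the construction never leaves a fixed ball of radius
$O(p^{-\kappa})$ about $(A,N)$. The pairs converge to a horizontal invariant
pair. All corrections have order at least $1$ and, for large $\kappa$, norm at
most $\eta$. So the limit has the required properties.
\end{proof}

We now return from Witt vectors to power series. The first part of the argument
is a logarithmic version of the comparison between crystals and de~Rham--Witt
connections, due to \'Etesse and Bloch \cite{Et, Bl}.

\begin{prop} \label{prop:descend}
Let $(A,N)$ be a horizontal pair, invariant for $D$, with $\|N\|\leq1/p$.
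Suppose that the constant terms of $A$ and $N$ are $A_D$ and $v_L(t)N_D$. Then
there is an overconvergent $F$-isocrystal $M$ over $K$ with $D_L(M)\cong D$,
whose generic polygon is the Newton polygon of $A\sigma$ on $B^n$.
\end{prop}
\begin{proof}
Put $S=W(\ell)[[u]]$, and let $\iota:S\to\bW$ be the inclusion of the series
with integral exponents. On series with only nonintegral exponents, $d$ is an
isometric bijection from functions to forms. This has two consequences.

First, suppose that the nonintegral part of $N$ is $dY$, with $Y$ nonintegral
and divisible by $p^i$, where $i\geq1$. After the change of basis $1-Y$, the
nonintegral part is divisible by $p^{i+1}$. Iterating, we reach a basis for
which $N\in pM_n(S)\dlog u$. Constant terms are unchanged.

Second, suppose that $N',N''\in pM_n(S)\dlog u$ and that
$dY+N'Y-YN''=0$. The nonintegral part $Y'$ of $Y$ satisfies the same equation.
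Hence $\|Y'\|=\|dY'\|\leq\|Y'\|/p$, and $Y'=0$. In other words, $\iota^*$ is
fully faithful on such connections. In particular $A$ and $A^{-1}$ have entries
in $S[1/p]$. We obtain a logarithmic $(\varphi,\nabla)$-module $M'$ over
$S[1/p]$, for the Frobenius lift $u\mapsto u^p$.

Let $\partial$ be the operator on $M'$ over $u\frac{d}{du}$. Since
$N\equiv0\pmod p$, the operator
$\partial_i=\partial(\partial-1)\cdots(\partial-i+1)$ is divisible by
$p^{\lfloor i/p\rfloor}$. Consider two continuous homomorphisms $f_1,f_2$ out
of $S$ which agree on $W(\ell)$, and for which $f_1(u)=(1+\delta)f_2(u)$ with
$\delta$ in a divided power ideal. The Taylor series
$\sum_i(\delta^i/i!)f_2^*\partial_i$ then gives the usual transitive horizontal
identification $f_1^*M'\cong f_2^*M'$.

For $\gamma\in\Gamma$, choose a lift $\tilde\gamma$ to $S$ such that
$\tilde\gamma(u)/u$ is a unit with Teichm\"uller constant term. The Taylor
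identification applies to $\gamma\circ\iota$ and $\iota\circ\tilde\gamma$, with
$\delta$ in the kernel of $\bW\to\calO_L$ and of constant term zero. By full
faithfulness, the action of $\gamma$ on $\iota^*M'$ comes from a horizontal
isomorphism $\tilde\gamma^*M'\cong M'$, which induces $\rho(\gamma)$ at $u=0$.
Up to Taylor identifications, these isomorphisms are compatible with
composition and with Frobenius, since this can be checked after applying
$\iota^*$.

Let $\calE^\dagger_L$ be the unramified extension of $\calE^\dagger$ with
residue field $L$. It carries $\sigma$ and $\Gamma$, and it is the bounded
Robba ring in any lift of $u$. Use such a lift to embed $S$ in it. When
$\delta$ is divisible by $p$, the Taylor series converge on an annulus near the
boundary, because $1-\frac1{p-1}+\frac1p>0$. So $M'\otimes\calE^\dagger_L$
acquires a Frobenius structure for $\sigma$ and a commuting action of $\Gamma$.
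By Galois descent, it comes from an overconvergent $F$-isocrystal $M$ over $K$.
The generic polygon of $M$ is that of $M'$, which is the polygon of $A\sigma$.

Finally, let $\calR^+$ be the ring of analytic functions on the open unit
$u$-disc. By Dwork's trick \cite[Chapter~17]{K5}, the horizontal sections of
$M'\otimes\calR^+[\log u]$ form a space of dimension $n$. This space is
$D_L(M)$, and setting $u=0$ and $\log u=0$ identifies it with $M'/uM'$. The
Taylor identifications match the two pullbacks of a horizontal section. So the
actions of $\varphi$ and $\gamma$ may be computed using $u\mapsto u^p$ and
$\tilde\gamma$. Both commute with the specialization, as
$\log(\tilde\gamma(u)/u)$ vanishes at $u=0$. The monodromy operator corresponds
to the residue, up to normalization. Hence $D_L(M)\cong D$.
\end{proof}

\section{Proof of the main result}

We first recall why the conditions in Theorem~\ref{thm:main} are necessary.
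Condition (a) is the statement that the special polygon lies on or above the
generic polygon, with the same endpoint \cite[Proposition~5.5.1]{K4}.

At a wide vertex, the slope filtration of $M\otimes\calE$ splits. This is the
local form of the theorem of \cite{DK}, and we include the short argument. It
suffices to split an extension of the trivial module $\calE$ by a
$(\varphi,\nabla)$-module $H$ with slopes less than $-1$. On the extension,
define $\psi(\sum_{0\leq i<p}t^i\varphi(x_i))=x_0$. Then
$\psi\nabla=p\nabla\psi$, and $p^{-1}\psi$ is topologically nilpotent on $H$.
If we apply the powers of $\psi$ to any lift of $1$, they converge to a lift
$x$ with $\psi x=x$. Now $\nabla x\in H$ is fixed by $p^{-1}\psi$, so
$\nabla x=0$. The element $x-\varphi x$ of $H$ is horizontal and is killed by
$\psi$. Since $\varphi$ is bijective on the finite dimensional space
$H^{\nabla=0}$, this forces $x=\varphi x$, and the extension splits.

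Base change from $\calE^\dagger$ to $\calE$ is fully faithful \cite{K3}, so $M$
itself splits at each wide vertex. Applying (a) to the two summands gives (b).

Conversely, assume (a) and (b). At a wide vertex of $\nu$, convexity shows that
$\nu_D$ also has a wide vertex. The operator $N$ lowers slopes by exactly $1$,
so the corresponding slope decomposition of $D$ is stable under $N$ and
$\Gamma$. By taking direct sums, we may thus assume that $\nu$ has no wide
vertex.

To produce a matrix $A_0$ for Theorem~\ref{thm:approx}, we change the
coefficients in the equation of a cyclic vector, as Oort does in \cite{O1}.
Recall that if $\bv,\dots,\varphi^{n-1}\bv$ is a basis of an isocrystal and
\[
\varphi^n\bv=\sum_{i=1}^na_i\varphi^{n-i}\bv,
\]
then the Newton polygon is the lower convex hull of $(0,0)$ and the points
$(i,v_p(a_i))$ \cite[Lemma~5.2.4]{K4}.

By Hilbert's Theorem 90, $D\otimes B$ descends to the fixed field $B^\Gamma$.
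As $\sigma$ has infinite order there, the cyclic vector lemma
\cite[Appendix~B]{HS} gives an invariant cyclic vector $\bv$. Being cyclic is
an open condition, and it is preserved by $\varphi$ and by multiplication by
powers of $[t]$. So we may truncate the Witt coordinates of $\bv$, average over
$\Gamma$, and apply these two operations, to arrange that $\bv$ has coordinates
in $\bW[1/p]$. The coefficients $a_i$ are invariant. By (a), they satisfy
$v_p(a_i)\geq\lceil\nu(i)\rceil$ and $v_p(a_n)=\nu(n)$.

Let $\xi$ be the linear form which kills $\varphi\bv,\dots,\varphi^{n-1}\bv$
and sends $\varphi^n\bv$ to $1$. Put
\[
\Delta=\det(\varphi\bv,\dots,\varphi^n\bv),\qquad
\bw=\sum_{i=1}^{n-1}p^{\lceil\nu(i)\rceil}\varphi^{n-i}\bv,\qquad
\delta=p^{-c}[t]^b\prod_{\gamma\in\Gamma}\gamma(\Delta).
\]
Here $c$ is chosen to make $\delta$ a unit in $W(\LL)$. We take $b\geq1$ so
large that $\delta+p^{-\lceil\nu(i)\rceil}a_i$ is a unit for all $0<i<n$; this
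is possible because the reduction of $\delta$ has valuation tending to infinity
with $b$.

By Cramer's rule, $\delta\xi$ has entries in $[t]^b\bW[1/p]$. Also
$\xi(\bw)=0$, so $1+\delta\bw\xi$ is unipotent. Hence
\[
A_0=(1+\delta\bw\xi)A_D
\]
is an invariant element of $\GL_n(\bW[1/p])$ with $\ord(A_0-A_D)\geq1$. The
vector $\bv$ is still cyclic for $A_0\sigma$. The new coefficients are
$a_i+\delta p^{\lceil\nu(i)\rceil}$ for $i<n$, of valuation
$\lceil\nu(i)\rceil$, together with $a_n$. So $A_0\sigma$ has Newton polygon
$\nu$.

These coefficients vary continuously with the matrix. Hence there is
$\eta\leq1/p$ such that every matrix over $B$ within $\eta$ of $A_0$ has Newton
polygon $\nu$. As $\sigma$ is an isometric automorphism of $B$, the same holds
within $\eta$ of $\sigma^m(A_0)$, for every $m$. Apply
Theorem~\ref{thm:approx} with this $\eta$, and then
Proposition~\ref{prop:descend} to $D^{(m)}$. The result is an overconvergent
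$F$-isocrystal over $K$ with generic polygon $\nu$ and local monodromy
$D^{(m)}\cong D$. This proves Theorem~\ref{thm:main}.

\end{document}
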